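# Local estimation of Gaussian quantum discord reaches the quantum limit for entangled states and misses it for separable ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how precisely two separated observers can estimate the discord of a two-mode squeezed thermal state. Homodyne detection was reported to lie about 10 dB from the quantum Cramér-Rao bound. We show that this ratio diverges at low gain, whereas combining homodyne detection with photon counting keeps it below 3.53 dB for every state of the family. We then allow arbitrary local operations on many copies and any number of rounds of classical communication. The quantum bound is attained for every entangled state, with no additional shared entanglement. For every state strictly inside the separable region, it is missed by a factor that persists as the number of copies grows.

---

Quantum discord measures the correlations of a bipartite state that are lost when one part is measured [1]. It survives in separable states, so it is usually contrasted with entanglement. For two-mode squeezed thermal states (STS) its Gaussian version has a closed form [2], which equals the unrestricted discord [3].

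Discord is not an observable and has to be inferred from data. Blandino *et al.* [4] estimated it with one homodyne detector on each mode, and found a variance about 10 dB above the quantum Cramér-Rao bound (CRB) [5]. The quantum bound allows joint measurements on the two modes. It is therefore natural to ask how much of this gap is due to homodyning and how much to measuring locally.

Existing results do not decide this. The quantum Fisher information (QFI) of STS is known [6], and Gaussian measurements have been compared with the QFI in considerable generality [7]. Souza *et al.* found a gap between separable and entangled general-dyne measurements on STS [8]. Local operations and classical communication (LOCC) attain the single-parameter quantum CRB for pure states and certain rank-two states [9], and Matsumoto used self-teleportation to reach the global optimum for entangled pure states [10]. Losses under LOCC are known for weak thermal light [11] and in other settings [12]. An STS has full rank and infinite dimension, and a general protocol may process all copies together, with non-Gaussian operations and many rounds.

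In this Letter we answer the question for such general protocols, everywhere except on the separability boundary. Locality costs nothing if the state is entangled, and has an unavoidable cost if it is separable. We also give a pulse-by-pulse scheme with a uniform guarantee. The results are theoretical, and all proofs are in the Supplemental Material.

Alice holds mode $a$ and Bob holds mode $b$ of each of $M$ copies (pulses) of

$$\varrho=S_2(s)\,(\tau_\nu\otimes\tau_\nu)\,S_2(s)^\dagger,\qquad S_2(s)=e^{s(a^\dagger b^\dagger-ab)} .$$

Here $\tau_\nu$ is thermal with $N_t=(\nu-1)/2$ photons, and both $s>0$ and $\nu>1$ are unknown. As in Ref. [4], losses are included in the state and a phase reference is shared. The observables $J_0=a^\dagger a+b^\dagger b+1$ and $J_1=ab+a^\dagger b^\dagger$ have means $A=\nu\cosh2s$ and $C=\nu\sinh2s$. The state is entangled exactly when [13]

$$\mu:=\nu e^{-2s}=A-C<1 .$$

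The discord is [2]

$$D=h(A)-2h(\nu)+h(\omega),\qquad \omega=\frac{A+\nu^2}{A+1},\tag{1}$$

with $h(x)=\frac{x+1}2\ln\frac{x+1}2-\frac{x-1}2\ln\frac{x-1}2$.

Regard $D$ as a function of $\theta=(A,C)$, and put $u=\partial_AD$ and $v=\partial_CD$. The quantum CRB per pulse is the variance of $L=uJ_0+vJ_1$:

$$V_Q=\frac{\nu^2+1}{8\nu^2}(\partial_sD)^2+\frac{\nu^2-1}{2}(\partial_\nu D)^2 .\tag{2}$$

We always have $v>0$, so $L$ is never a sum of local observables.

We first consider detectors that act pulse by pulse. Let $K$ be the ratio of a scheme's classical CRB to the quantum one, and let $T=(\nu^2-1)/(\nu^2+1)$.

**Proposition.**

(a) Homodyning a fraction $1/(2-T)$ of the pulses and counting photons locally on the rest gives, for every STS,
$$K\le(1+T)(2-T)\le 9/4 .$$

(b) Photon counting alone gives $K\le1+T+T^2\coth^22s$.

(c) Let $s\to0$ with $N_t/s^2$ tending to a positive constant. Then $K\to\infty$ for homodyne detection, while $K=1+O(s^2)$ for photon counting.

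The limit in (c) is the low-gain limit of the amplifier in Ref. [4]. Thus 10 dB is not a uniform bound for homodyne detection, and counting photons removes the gap precisely where it diverges. Our ratios assume ideal detection of $\varrho$ and count pulses, whereas Ref. [4] counts quadrature values.

We now allow any LOCC protocol. It may use local ancillas, joint operations on all the modes of one party, and any finite number of rounds, which may grow with $M$. The parties share no entanglement other than that in $\varrho^{\otimes M}$. To include biased estimators, we define the noise ratio by the local minimax error

$$K_{\rm LOCC}(\theta)=\frac1{V_Q(\theta)}\lim_{\delta\to0}\liminf_{M\to\infty}\ \inf_{\text{LOCC},\,\hat D}\ \sup_{|\theta'-\theta|\le\delta}M\,\mathbb E_{\theta'}[\hat D-D(\theta')]^2 .$$

**Theorem.**

(i) If $\mu<1$, then $K_{\rm LOCC}=1$.

(ii) If $\mu>1$, then $K_{\rm LOCC}\ge1+g/V_Q>1$, where
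$$g=\left[\frac{v(1-q)q^{\,j+2}}{40}\right]^2,\qquad q=\frac{\mu-1}{\mu+1},$$
and $j\ge0$ is any even integer with $j+2\ge8000\,C(1+u/v)^2q^{-4}$.

For the amplifier model fitted in Ref. [4], part (i) covers every gain $0<r\le1$. Its proof combines known tools. A vanishing fraction of the pulses locates the state roughly [14], and another vanishing fraction is distilled. The average of $L$ over the remaining pulses has to be read only to precision $o(M^{-1/2})$. Amplitude estimation [15], distributed as in Ref. [16], does this with $o(M)$ teleported qubits.

Part (ii) is the main technical result. It rests on a bound for Ozawa's measurement error [17].

**Lemma.** Let $\mu>1$, $\varrho_0=\tau_\mu^{\otimes n}\otimes\tau_\mu^{\otimes n}$ and $J=\sum_{i=1}^n(a_ib_i+a_i^\dagger b_i^\dagger)$. For every LOCC measurement $\{E_y\}$ and all real $f_y$,
$$\sum_y\big\|E_y^{1/2}(J-f_y)\varrho_0^{1/2}\big\|_2^2\ \ge\ \frac{nq^4}{400}.\tag{3}$$

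The proof follows the two parties' covariance matrices through the protocol, using the fact that only one of them changes at a time. This way of treating interaction comes from information complexity [18], and the effect is a form of nonlocality without entanglement [19]. The new step is a cubic function of the two matrices. An accurate protocol must nearly conserve it, yet must also bring it from an extensive value to nearly zero.

In conclusion, away from the boundary $\mu=1$, entanglement is necessary and sufficient for estimating the discord of an STS locally at the quantum limit. We have not settled the boundary itself. The constant $g$ is very small and is not claimed to be sharp, so the size of the separable gap is also open, up to the bound $9/4$. The protocol in (i) needs quantum memories and gates, while the schemes in the Proposition need only homodyne and number-resolving detectors.

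---

## Supplemental Material

We write $a=(x+ip)/2$, so that the vacuum covariance matrix is the identity.

### Quantum limit for the discord

Put $J_i'=S_2J_iS_2^\dagger$, that is,

$$J_0'=J_0\cosh2s-J_1\sinh2s,\qquad J_1'=J_1\cosh2s-J_0\sinh2s .$$

These are uncorrelated in $\varrho$, with variances $(\nu^2-1)/2$ and $(\nu^2+1)/2$. Differentiating $\varrho$, and using $a\tau_\nu=\frac{\nu-1}{\nu+1}\tau_\nu a$, gives the symmetric logarithmic derivatives (SLDs)

$$L_s=\frac{4\nu}{\nu^2+1}J_1',\qquad L_\nu=\frac{2(J_0'-\nu)}{\nu^2-1}.$$

The QFI matrix is therefore diagonal, with $H_{ss}=4(1+T)$ and $H_{\nu\nu}=2/(\nu^2-1)$, which gives Eq. (2). In terms of $N_t$ the second entry is $2/[N_t(N_t+1)]$. This is twice the value printed in Ref. [4], because both modes are thermal.

The operator $L-\langle L\rangle$ lies in the span of the SLDs. At fixed $u,v$, the mean of $L$ has the same gradient as $D$. Hence $L-\langle L\rangle$ is the SLD along the integral curve $\theta_t$ of the vector field $H^{-1}\nabla D$, and along this curve

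$$dD/dt=\operatorname{Var}L=V_Q .$$

Let a measurement on $M$ pulses have Fisher information $F$ for $t$. The van Trees inequality [20], with a smooth prior $\pi$ on a short interval, bounds the largest mean square error of any estimator from below by

$$\frac{\big(\int V_Q\,\pi\,dt\big)^2}{\int F\,\pi\,dt+\int\pi'^2/\pi\,dt}.\tag{4}$$

Since $F\le MV_Q$, this gives $K_{\rm LOCC}\ge1$.

To see that $v>0$, differentiate Eq. (1), using $\nu^2=A^2-C^2$:

$$v=2C\left[\frac{h'(\nu)}\nu-\frac{h'(\omega)}{A+1}\right].$$

With $z=2/(\nu^2-1)$ we have $2h'(\nu)=\ln[1+(\nu+1)z]$ and $2h'(\omega)=\ln[1+(A+1)z]$. Concavity of the logarithm gives $h'(\omega)/(A+1)\le h'(\nu)/(\nu+1)$, so $v>0$.

### Homodyne detection and photon counting

Homodyning $x_A$ and $x_B$ yields two independent normal variables with variances $\nu e^{\pm2s}$. So does homodyning $p_A$ and $p_B$. The Fisher matrix for $(s,\nu)$ is

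$$F_{\rm hom}=\operatorname{diag}(4,\nu^{-2})=\frac{\operatorname{diag}(H_{ss},\,TH_{\nu\nu})}{1+T}.$$

The photon-number difference $m=n_a-n_b$ commutes with $S_2$. Its law is thus $\nu^{-1}\big(\frac{\nu-1}{\nu+1}\big)^{|m|}$, whatever $s$ is. It follows that $\mathbb E|m|=(\nu^2-1)/2\nu$ and $\operatorname{Var}|m|=(\nu^4-1)/4\nu^2$. The Fisher information of $m$ for $\nu$ is $H_{\nu\nu}/(1+T)$.

If a fraction $w$ of the pulses is homodyned, the Fisher matrix per pulse is at least

$$\frac{\operatorname{diag}\big(wH_{ss},\,(wT+1-w)H_{\nu\nu}\big)}{1+T}.$$

At $w=1/(2-T)$ this equals $H/[(1+T)(2-T)]$, which proves (a). The data used form a regular exponential family, so maximum likelihood attains the bound asymptotically. A pilot sample suffices to set $w$.

For (b), put $\hat\nu=(1+T)|m|$ and freeze all coefficients at the true state. The observable

$$O=L+\frac{v}{\sinh2s}(J_0'-\hat\nu)=(u+v\coth2s)J_0-\frac{v\,\hat\nu}{\sinh2s}$$

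is a function of the local counts. The mean of $J_0'-\hat\nu$ has zero gradient. Hence $O$ is locally unbiased for $D$ up to a constant, and $J_0'-\hat\nu$ is uncorrelated with both SLDs. Its variance is then $\operatorname{Var}\hat\nu-\operatorname{Var}J_0'=T(\nu^2-1)/2$, and

$$\operatorname{Var}O=V_Q+\frac{v^2T(\nu^2-1)}{2\sinh^22s}.$$

Writing $L=c_0J_0'+c_1J_1'$ gives $v=c_1\cosh2s-c_0\sinh2s$. By the Cauchy-Schwarz inequality,

$$v^2\le2V_Q\left[\frac{\cosh^22s}{\nu^2+1}+\frac{\sinh^22s}{\nu^2-1}\right],$$

and (b) follows.

In the limit (c), $T=O(s^2)$, so (b) gives $K=1+O(s^2)$. Equation (1) gives $\partial_sD=O(s\ln(1/s))$ and $\partial_\nu D=-\frac12\ln(1+s^2/N_t)+o(1)$. Thus $V_Q\to0$, while the homodyne bound is at least $\nu^2(\partial_\nu D)^2$ and stays away from zero. This proves (c).

In the amplifier model of Ref. [4],

$$\mu-1=\eta\,[\cosh^2(\gamma r)(1+e^{-2r})-2].$$

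The product in the bracket is log-convex in $r$. It equals $2$ at $r=0$ and, for the fitted value $\gamma=0.73$, is below $1.9$ at $r=1$. Hence $\mu<1$ for $0<r\le1$. At low gain, $s\sim\eta r$ and $N_t\sim\eta(1+\gamma^2-\eta)r^2$.

### Optimal estimation for entangled states

Let $\mu<1$, and let $\mathcal B$ be a small closed ball about $\theta$. All estimates below are uniform in the true value $\theta'\in\mathcal B$. Put $M_1=\lceil M^{3/4}\rceil$.

*Localization.* The parties homodyne $M_1$ pulses and project the sample means of $x_A^2$ and $x_Ax_B$ onto $\mathcal B$. The result $\vartheta$ satisfies $\mathbb E|\vartheta-\theta'|^4=O(M^{-3/2})$. Let $L_\vartheta$ denote $L$ with its coefficients evaluated at $\vartheta$.

*Distillation.* Expanding the Husimi function of $\varrho$ gives

$$\frac{\langle11|\varrho|00\rangle}{\langle01|\varrho|01\rangle}=\frac{\langle11|\varrho|00\rangle}{\langle10|\varrho|10\rangle}=\frac{2C}{\nu^2-1}.$$

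This ratio exceeds one exactly when $\mu<1$. Local projection onto at most one photon per mode therefore yields a two-qubit state with negative partial transpose, and every such state is distillable [21]. So some fixed LOCC procedure, on a fixed number of pulses, produces with positive heralded probability a Werner pair of fidelity above $0.95$. By continuity, the same procedure works throughout a small enough $\mathcal B$.

From $M_1$ further pulses the parties obtain $l$ such pairs, with $l$ proportional to $M_1$, and at most $l/10$ of the pairs carry a Bell error. Both statements fail only with exponentially small probability. There are fewer than $2^{0.63\,l}$ such error strings. Each round of hashing [22] uses up one pair and exposes any given wrong string with probability at least $1/2$. After $0.7\,l$ rounds, the parties hold $0.3\,l$ perfect Bell pairs, except with exponentially small probability.

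*Truncation.* On the remaining $M'=M-2M_1$ pulses, each party resets to vacuum any mode with at least $d=\lceil\ln^2M\rceil$ photons. Let $\tilde L$ be the compression of $L_\vartheta$ to the remaining levels. Its norm is at most some known $\ell_{\max}=O(d)$.

The photon numbers have geometric tails, and $\|L_\vartheta\phi\|\le{\rm const}\,\|J_0\phi\|$ for every vector $\phi$. The first two moments of $\tilde L$ in the truncated state thus differ from those of $L_\vartheta$ in $\varrho$ by $O(M^{-2})$.

*Readout.* Bob holds an index register and a flag qubit. Let the unitary $\mathcal A$ prepare a uniform superposition of the indices $i\le M'$, and then rotate the flag by

$$|0\rangle\mapsto\sqrt{\tfrac12(1-\tilde L_i/\ell_{\max})}\;|0\rangle+\sqrt{\tfrac12(1+\tilde L_i/\ell_{\max})}\;|1\rangle ,$$

where $\tilde L_i$ acts on pulse $i$.

To implement $\mathcal A$, Bob teleports the index to Alice. Controlled on the index, she swaps her $i$th mode into a blank $d$-level register and teleports both registers to Bob. He performs the rotation. A second round trip undoes the swap. Each use of $\mathcal A^{\pm1}$ therefore costs $O(\log M)$ Bell pairs.

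With $O(t)$ uses of $\mathcal A^{\pm1}$ and operations on Bob's registers, amplitude estimation returns the probability of flag $1$ to within $\pi/t+\pi^2/t^2$, with probability at least $8/\pi^2$ [15].

The whole circuit commutes with every $\tilde L_i$. Its statistics are therefore those obtained by first drawing independent eigenvalues $\ell_i$ of the $\tilde L_i$, and then estimating their average $\bar\ell$.

Take $t=\lceil M^{3/5}\rceil$ and the median of $O(\log M)$ repetitions. The result $\hat\ell$ satisfies $|\hat\ell-\bar\ell|=O(d/t)=o(M^{-1/2})$, except with probability $O(M^{-2})$. The cost is $O(M^{3/5}\log^2M)=o(M_1)$ Bell pairs, which are available.

*Estimate.* The output is

$$\hat D=D(\vartheta)+\hat\ell-\langle L_\vartheta\rangle_\vartheta ,$$

clipped to the range of $D$ on $\mathcal B$. Replace $\hat\ell$ by $\bar\ell$ and condition on $\vartheta$. Before clipping, the bias is then $O(|\vartheta-\theta'|^2+M^{-2})$, and the variance is $[V_Q(\theta')+O(|\vartheta-\theta'|)+o(1)]/M'$.

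Clipping cannot increase the error, and it limits the contribution of all failure events to $O(M^{-2})$. Thus $M\,\mathbb E[\hat D-D(\theta')]^2\le V_Q(\theta')+o(1)$. Together with Eq. (4), this proves part (i). ∎

### Local measurement of pair creation

Here we prove the Lemma. Write $\varepsilon^2$ for the left side of Eq. (3), and put

$$k=\frac{1+q^2}{1-q^2}=\frac{\mu+\mu^{-1}}2,\qquad \varphi(X)=(X-k)^2X^{-1},\qquad e=\frac{4q^2\varepsilon^2}{n}.$$

We must show that $e\ge q^6/100$.

*Step 1: the process.* We may assume that every outcome is announced. Each partial transcript then has a product POVM element $E_A\otimes E_B$. Attach to it the normalized state

$$\sigma_A\otimes\sigma_B\propto\varrho_0^{1/2}(E_A\otimes E_B)\varrho_0^{1/2}.$$

Up to transposition, this is the conditional state of the systems purifying $\varrho_0$, so continuous outcomes are covered too. In a move by Alice, $\sigma_B$ is unchanged and $\sigma_A$ is the average of its successors. The same holds for Bob with the roles exchanged.

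Let $\mathbf r=(x_A,p_A)$ and $\tilde{\mathbf r}=(p_B,x_B)$, each with $2n$ components. Then $[\mathbf r,\mathbf r^\top]=2i\Omega$ and $[\tilde{\mathbf r},\tilde{\mathbf r}^\top]=-2i\Omega$, with $\Omega$ the standard symplectic form. Let $\alpha,\beta$ be their means and $X,Y$ their covariance matrices in $\sigma_A,\sigma_B$.

The uncertainty relation $X\pm i\Omega\ge0$ implies $\Omega^\top X\Omega\ge X^{-1}$, and likewise for $Y$. Initially $\alpha=\beta=0$ and $X=Y=\mu\mathbb 1$. In a move by Alice, with primes marking successors and expectations conditional on the past,

$$\mathbb E\alpha'=\alpha,\qquad \mathbb EX'=X-\Gamma,\qquad \Gamma=\operatorname{Cov}\alpha'\ge0 .\tag{5}$$

All scalar quantities below are integrable. Each is bounded by a multiple of the product of the two local energies, and this product is a martingale.

*Step 2: the error in terms of moments.* We have $J\varrho_0^{1/2}=\varrho_0^{1/2}Z^\dagger$, where

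$$Z=\sum_i(q^{-1}a_ib_i+q\,a_i^\dagger b_i^\dagger)=\frac{\mathbf r^\top(k\Omega+i)\tilde{\mathbf r}}{2\sqrt{k^2-1}} .$$

Since $f$ is real,

$$\varepsilon^2=\mathbb E\langle(Z-f)^\dagger(Z-f)\rangle\ge\mathbb E\big[(\operatorname{Im}\langle Z\rangle)^2+\langle Z^\dagger Z\rangle-|\langle Z\rangle|^2\big],$$

where the brackets refer to the final product state.

The numerator of $Z$ has a mean with imaginary part $\alpha\cdot\beta$. Its fluctuation splits into three terms: one linear in Bob's centered quadratures, one linear in Alice's, and one bilinear. These are mutually orthogonal in a product state.

The first term has squared norm

$$\alpha^\top(Y+k^2\Omega^\top Y\Omega-2k)\alpha\ \ge\ \alpha^\top\varphi(Y)\alpha ,$$

and the second is symmetric to it. The third has squared norm $Q=(G,G)$, where $G=\mathbb 1-ik\Omega$ and

$$(B,B')=\operatorname{tr}[B^\dagger(X+i\Omega)B'(Y+i\Omega)]$$

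is a positive semidefinite form. Explicitly,

$$Q=\operatorname{tr}[XY+k^2\Omega^\top X\Omega Y-2k(X+Y)]+2n(1+k^2).$$

Since $4(k^2-1)\varepsilon^2=(k+1)^2ne$, we obtain

$$\mathbb E[P+Q]\le(k+1)^2ne,\qquad P=(\alpha\cdot\beta)^2+\alpha^\top\varphi(Y)\alpha+\beta^\top\varphi(X)\beta .$$

*Step 3: the cost of a move.* Consider a move by Alice. By Eq. (5), the mean of $(\alpha\cdot\beta)^2+\beta^\top X\beta$ is unchanged. Operator convexity of the inverse gives $\mathbb EX'^{-1}\ge X^{-1}$. Hence $P$ increases on average by at least $\operatorname{tr}\Gamma\varphi(Y)$, which we call the cost of the move. A move by Bob likewise costs $\operatorname{tr}\Gamma\varphi(X)$.

By Williamson's theorem, the final $X$ dominates a pure Gaussian covariance matrix $X_p$. Append a formal last move by Alice from $X$ to $X_p$, with $\Gamma=X-X_p$. This move lowers $Q$ by

$$\operatorname{tr}\Gamma(Y+k^2\Omega^\top Y\Omega-2k)\ \ge\ \operatorname{tr}\Gamma\varphi(Y),$$

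which is at least its cost. Let $R\ge0$ be the expected total cost, including this move. From now on, "final" means after this move. We have shown that

$$R+\mathbb EQ_{\rm fin}\le(k+1)^2ne .\tag{6}$$

*Step 4: two consequences of a small error.* Define the symmetric matrices

$$\xi=\frac{X-1}{X+1},\qquad \eta=\frac{Y-1}{Y+1}.$$

Their norms are below one, and both start at $q\mathbb 1$. Also define

$$\Xi=XY-k(X+Y)+\mathbb 1=\tfrac{k+1}2(X+1)(\xi\eta-q^2)(Y+1),$$

$$\Lambda=\operatorname{tr}[\Xi^\top(X+1)^{-1}\Xi\,(Y+1)^{-1}].$$

The function $\Lambda$ is symmetric in $X$ and $Y$, and vanishes initially. Moreover,

$$\tfrac14(k+1)^2\|\xi\eta-q^2\|_2^2\le\Lambda\le2Q .\tag{7}$$

The first inequality follows from $X+1\ge\mathbb 1$ and $Y+1\ge\mathbb 1$.

For the second, let $B$ be a real matrix. Then $\operatorname{Re}(B,G)=\operatorname{tr}B^\top\Xi$. Adding the nonnegative number $\operatorname{tr}[B^\top(X+i\Omega)B(Y-i\Omega)]$ to $(B,B)$ shows that $(B,B)\le2\operatorname{tr}B^\top XBY$. Choose $B=(X+1)^{-1}\Xi(Y+1)^{-1}$. Then $\operatorname{Re}(B,G)=\Lambda$ and $(B,B)\le2\Lambda$, so Cauchy-Schwarz gives $\Lambda^2\le2\Lambda Q$.

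Next put $U=(X+1)^{-1}$, so that $\xi=\mathbb 1-2U$. The identity $\Xi=(X+1)(Y-k)-(k+1)(Y-1)$ gives

$$\Lambda=\operatorname{tr}\Big[X\frac{(Y-k)^2}{Y+1}\Big]+(k+1)^2\operatorname{tr}[U\eta^2(Y+1)]+(\text{a function of }Y).$$

For a move by Alice, let

$$\Delta=\xi-\mathbb E\xi'=2(\mathbb EU'-U)\ge0 .$$

The move changes $\Lambda$ on average by at least

$$-\operatorname{tr}\Gamma\varphi(Y)+\tfrac12(k+1)^2\operatorname{tr}\eta^2\Delta .$$

For a move by Bob, put $\Delta=\eta-\mathbb E\eta'$; the symmetric statement holds.

Let $S$ be the expected sum of $\operatorname{tr}\eta^2\Delta$ over Alice's moves and of $\operatorname{tr}\xi^2\Delta$ over Bob's. Summing over all moves gives $\frac12(k+1)^2S\le R+\mathbb E\Lambda_{\rm fin}$. Equations (6) and (7) now yield

$$S\le4ne,\qquad \mathbb E\|\xi\eta-q^2\|_{2,\rm fin}^2\le8ne .\tag{8}$$

*Step 5: the cubic function.* Let $\Psi=\operatorname{tr}\xi^2\eta$. Initially $\Psi=2nq^3$.

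The eigenvalues of $X_p$ come in reciprocal pairs, so $\operatorname{tr}\xi_{\rm fin}=0$. At the end, therefore, $\Psi=\operatorname{tr}\xi(\xi\eta-q^2)$, and Eq. (8) gives

$$\mathbb E\Psi_{\rm fin}\le\sqrt{2n\cdot8ne}=4n\sqrt e .$$

A move by Bob lowers $\Psi$ on average by exactly $\operatorname{tr}\xi^2\Delta$. His moves together lower it by at most $S$.

For a move by Alice, use $U'^{-1}\ge\mathbb 1$ and $\mathbb EU'^{-1}\le U^{-1}$ to get

$$\mathbb E(U'-U)^2\le\mathbb E[(U'-U)U'^{-1}(U'-U)]\le\mathbb EU'-U .$$

That is, $\mathbb E(\xi'-\xi)^2\le2\Delta$. It follows that

$$\Psi-\mathbb E\Psi'=\operatorname{tr}\eta(\xi\Delta+\Delta\xi)-\operatorname{tr}\eta\,\mathbb E(\xi'-\xi)^2\le2|\operatorname{tr}\eta\xi\Delta|+2\operatorname{tr}|\eta|\Delta\le4\sqrt{\operatorname{tr}\eta^2\Delta\;\operatorname{tr}\Delta}.$$

Over Alice's moves, the expected sum of $\operatorname{tr}\Delta$ telescopes to $2nq$. By Cauchy-Schwarz, her moves together lower $\Psi$ by at most $4\sqrt{2nqS}$.

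Adding the three contributions and using Eq. (8), we find

$$2q^3\le4\sqrt e+4e+8\sqrt{2qe}.$$

If $e\le1$, the right side is at most $20\sqrt e$. In either case $e\ge q^6/100$. ∎

### Noise bound for separable states

Let $\mu>1$. Fix an LOCC measurement $\{E_y\}$ on $M$ pulses, with outcome probabilities $p_y$. Put $L_{\rm tot}=\sum_iL_i$ and $f_y=M\langle L\rangle+\partial_t\ln p_y$. For any state $\rho$, define

$$\varepsilon[\rho]^2=\sum_y\|E_y^{1/2}(L_{\rm tot}-f_y)\rho^{1/2}\|_2^2 .$$

This functional is linear and positive in $\rho$, and hence monotone. Because $L-\langle L\rangle$ is the SLD for $t$, expanding the square gives

$$\varepsilon[\varrho^{\otimes M}]^2=MV_Q-F .\tag{9}$$

We bound the left side from below by building from $\{E_y\}$ a measurement to which the Lemma applies.

*Removing the correlations.* Comparing covariance matrices shows that $\varrho^{\otimes M}=\mathbb E_z\,\rho_z$. Here $\rho_z$ is $\tau_\mu^{\otimes M}\otimes\tau_\mu^{\otimes M}$ displaced by $z$ on Alice's side and by $\bar z$ on Bob's. The vector $z\in\mathbb C^M$ is circular Gaussian, with $\mathbb E|z|^2=CM/2$.

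Fix $z$. Complex-conjugate interferometers on the two sides leave $L_{\rm tot}$ invariant, and can move the whole displacement into the first pair of modes. After this displacement is undone, the state is $\tau_\mu\otimes\tau_\mu\otimes\varrho_0$ with $n=M-1$, and

$$L_{\rm tot}={\rm const}+(u+v)|z|(x_{A1}+x_{B1})+L_1+u\mathcal N+vJ .$$

Here $\mathcal N$ is the total photon number of the last $n$ pairs. The transformed measurement is still LOCC.

*Removing the first pair.* There is a unit vector $\psi$ with at most $j$ photons such that

$$\|x\psi\|\le\frac{\pi}{2\sqrt{j+2}} .$$

Indeed, let $x_0$ be the least positive zero of the Hermite polynomial ${\rm He}_{j+2}$, and take $\psi\propto\frac{{\rm He}_{j+2}(x)}{x^2-x_0^2}|0\rangle$. Gauss quadrature with $j+2$ nodes gives $\|x\psi\|=x_0$. The even function ${\rm He}_{j+2}(x)e^{-x^2/4}$ solves $y''+(j+\frac52-\frac{x^2}4)y=0$. Sturm comparison with $\cos(\sqrt{j+2}\,x)$ then gives the stated bound on $x_0$.

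We have $\tau_\mu\ge\kappa|\psi\rangle\langle\psi|$, with $\kappa=(1-q)q^j$. By monotonicity, replacing both modes of the first pair by $\psi$ gives an error of at most $\varepsilon[\rho_z]/\kappa$.

Treat these two modes as local ancillas, and absorb the constant into $f_y$. By the triangle inequality, we obtain an LOCC measurement $\{\tilde E_y\}$ of $u\mathcal N+vJ$ on $\varrho_0$ with error

$$\varepsilon_1\le\frac{\varepsilon[\rho_z]}\kappa+\frac{\pi|u+v||z|}{\sqrt{j+2}}+O(1).$$

*Removing the photon number.* Before this measurement, let each party determine which bin contains their total photon number. The bins have width $w=\lceil M^{1/4}\rceil$ and a uniformly random integer offset. Let $\Pi$ be the resulting product projector, and let $\hat{\mathcal N}$ be the sum of the two bin centers. The parties output $f'=(f_y-u\hat{\mathcal N})/v$. Then

$$v\,\Pi(J-f')=(u\mathcal N+vJ-f_y)\Pi+u(\hat{\mathcal N}-\mathcal N)\Pi+v[\Pi,J].$$

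Multiply by $\tilde E_y^{1/2}$ on the left and by $\varrho_0^{1/2}$ on the right. Take the Hilbert-Schmidt norm, with squares summed over outcomes and averaged over offsets.

- The first term contributes $\varepsilon_1$, since every $\Pi$ commutes with $\varrho_0$.
- The second contributes at most $2|u|w$.
- In the third, each of the two parts of $J$ shifts both local photon numbers by one. A bin edge is crossed with probability at most $2/w$. Each part, applied to $\varrho_0^{1/2}$, has squared norm $O(n)$. This term therefore contributes $O(\sqrt{n/w})$.

The Lemma applies to the new measurement, and gives

$$\frac{vq^2\sqrt{M-1}}{20}\le\frac{\varepsilon[\rho_z]}\kappa+\frac{\pi|u+v||z|}{\sqrt{j+2}}+O(M^{3/8}).$$

The remainder is independent of $z$ and of the measurement.

*Conclusion.* Average over $z$. Jensen's inequality gives $\mathbb E_z\varepsilon[\rho_z]\le\varepsilon[\varrho^{\otimes M}]$ and $\mathbb E|z|\le\sqrt{CM/2}$. By the choice of $j$, the middle term on the right averages to at most $\pi vq^2\sqrt{M/16000}$. Since $\pi/\sqrt{16000}<1/40$, for all large $M$ we have

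$$\varepsilon[\varrho^{\otimes M}]\ge\frac{\kappa vq^2}{40}\sqrt M=\sqrt{gM}.$$

By Eq. (9), every LOCC measurement therefore satisfies

$$F\le M(V_Q-g).$$

The numerical inequality above is strict, so this holds uniformly near $\theta$ with the same $j$. Inserting it into Eq. (4), and letting first $M\to\infty$ and then $\delta\to0$, gives

$$K_{\rm LOCC}\ge\frac{V_Q}{V_Q-g}\ge1+\frac g{V_Q}.$$

This proves part (ii). ∎
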